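\documentclass{article}
\usepackage{amsmath}
\usepackage{latexsym}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{la}[thm]{Lemma}
\newtheorem{Defn}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}
\newenvironment{defn}{\begin{Defn}\rm}{\end{Defn}}
\newenvironment{rem}{\begin{Remark}\rm}{\end{Remark}}
\newenvironment{proof}{{\noindent\bf Proof.}}%
  {\nopagebreak\hspace*{\fill}$\Box$\medskip\par}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\wb}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\id}{id}

\begin{document}
\begin{center}
{\bf\Large Difference quotients of contractions\\[2mm]
and implicit functions over valued fields}\vspace{4mm}
\end{center}
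\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We give a short, self-contained proof of Gl\"ockner's inverse function
theorem with parameters over valued fields, for $C^k$-maps and for $k$
times strictly or Lipschitz differentiable maps. The difference
quotients of a uniform family of contractions form another such family,
with the same constant. Dependence of fixed points on parameters
therefore has to be checked at order zero only.
\end{abstract}

\section*{Introduction}

The implicit function theorem for equations in a Banach space survives
when the parameter ranges through a far more general space. Classical
ground fields were treated by Hiltunen~\cite{Hil} and
Teichmann~\cite{Tei}. For valued fields, in the calculus of Bertram,
Gl\"ockner and Neeb~\cite{BGN}, Gl\"ockner obtained such theorems
in~\cite{G1}. In~\cite{G2} he removed the remaining metrizability
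assumption and the loss of one derivative. Besides $C^k$-maps, that
paper covers $k$ times strictly differentiable maps ($SC^k$) and $k$
times Lipschitz differentiable maps ($LC^k$). We give a simpler proof of
its main result, \cite[Theorem~5.13]{G2}. The full statement is
Theorem~\ref{main} below; in abridged form, it reads as
follows.\\[3mm]
{\bf Inverse Function Theorem with Parameters.}
\emph{Over a valued field $\K$, let $P_0$ be a subset with dense
interior of a topological vector space and $U$ an open subset of a
Banach space $F$. Let $k\in\N\cup\{\infty\}$, and let
$f\colon P_0\times U\to F$ satisfy one row of the table.}
\begin{center}
\begin{tabular}{|c|c|}\hline
class of $f$ & further hypothesis\\ \hline\hline
$LC^k$ & none\\ \hline
$SC^k$ & none\\ \hline
$C^k$ & $k\geq 2$\\ \hline
$C^k$ & $\K$ complete and $\dim F<\infty$\\ \hline
\end{tabular}
\end{center}
\emph{If $f(p_0,\cdot)$ has an invertible derivative at $x_0$, then
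$(p,x)\mapsto(p,f(p,x))$ maps an open neighborhood of $(p_0,x_0)$
bijectively onto an open subset of $P_0\times F$, and the inverse is of
the same class as $f$.}\\[3mm]
The last row includes the locally compact fields of
\cite[Theorem~5.13]{G2}; the extension to complete fields is from
\cite[Appendix~C]{G2}. The implicit function theorem is a special case.
As in~\cite{G2}, the work lies in a statement about fixed points
(Theorem~\ref{fix}).\\[3mm]
{\bf Fixed Point Theorem with Parameters.}
\emph{Let $g(p,\cdot)$ be a uniform family of contractions of class
$C^k$, $SC^k$ or $LC^k$, where $k\in\N_0\cup\{\infty\}$. Then the
parameters $p$ admitting a fixed point $\phi(p)$ form an open set, and
$\phi$ is of the same class as $g$.}\\[3mm]
{\bf The idea.}
For $t\neq 0$, the quotient $(\phi(p+tq)-\phi(p))/t$ is the fixed point
of
\begin{equation}\label{idea}
w\;\longmapsto\;\frac{g(p+tq,\,\phi(p)+tw)-\phi(p)}{t}\,.
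\end{equation}
This is just $g(p+tq,\cdot)$ written in the affine coordinate $w$, so it
has the same contraction constant as $g$. If $g$ is $C^1$, the family
(\ref{idea}) extends continuously to $t=0$, and hence so does its fixed
point. That is the definition of $\phi$ being $C^1$. The same argument
leads from any order to the next, in all three classes.\\[3mm]
{\bf Earlier work.}
The fixed point equation for the difference quotient already occurs in
the proof of \cite[Theorem~4.7]{G2}. There, contractivity is obtained
only locally and with a larger constant, from a technical estimate which
requires $g$ to be $LC^1$ \cite[Lemma~2.9]{G2}. The $C^1$-case
consequently needs a separate construction by a series of iterates
\cite[Proposition~4.5(d)]{G2}. Our contribution is to use the exact
contractivity of (\ref{idea}), which replaces both. By allowing the
domain of $g(p,\cdot)$ to vary with $p$, we also avoid localizing in the
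induction. Furthermore, we do without the preliminary Lipschitz inverse
function theorems of~\cite{G2}, Taylor expansions, and the implications
$LC^1\Rightarrow SC^1\Rightarrow C^1$.

The survey~\cite{G3} reports the method of~\cite{G2}, and~\cite{G4}
adapts it to real and complex Fr\'echet spaces. The book
\cite[\S2.3]{GN} also derives implicit functions from fixed points, but
only over $\R$ and $\C$. We know of no proof in the present generality
other than that of~\cite{G2}.

Deducing differentiable dependence from continuous dependence, with the
increment as an extra parameter, is a classical device for differential
equations going back to Hadamard (see \cite[Chapter~V]{Har}). Related
ideas in Banach spaces are the fiber contractions of Hirsch and
Pugh~\cite{HP} and the slope functions used in \cite[\S7]{ABD}. Building
$C^k$-maps on a variable class of ``$\cC^0$-maps'' is due to~\cite{BGN}.
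Gauges, the order zero arguments, and the rescaling and telescoping in
Lemma~\ref{approx} come from~\cite{G2}. We prove everything we need from
these sources. Apart from elementary facts on topological vector spaces,
we quote only Banach's fixed point theorem, the Neumann series, and the
continuity of coordinates on finite-dimensional spaces over complete
fields.\\[3mm]
{\bf Structure of the article.}
Sections~\ref{secprel} and~\ref{secclass} contain the definitions and
the Chain Rule. Fixed points are treated in Section~\ref{secfix}, and
the main theorem in Section~\ref{secinv}.

\section{Preliminaries}\label{secprel}

Throughout, $\K$ is a field with a non-trivial absolute value, not
assumed complete or ultrametric. We fix $a\in\K$ with $0<|a|<1$. The
letters $E$ and $H$ denote Hausdorff topological $\K$-vector spaces, and
$F$ is a Banach space over~$\K$, with open balls $B_r(x)$ and closed
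balls $\wb{B}_r(x)$. Given $\rho>0$ and $0\neq u\in F$, a suitable
integer power $t$ of $a$ gives a factorization
\begin{equation}\label{scale}
u=tw\qquad\mbox{with}\qquad \|w\|<\rho\quad\mbox{and}\quad
|t|\leq\frac{\|u\|}{|a|\rho}\,.
\end{equation}

\subsection*{Difference quotients}

Let $U\sub E$ have dense interior. This property passes to relatively
open subsets and finite products. Put
\[
U^{[1]}:=\{(x,v,t)\in U\times E\times\K\colon x+tv\in U\},
\]
and let $U^{]1[}$ be the subset where $t\neq0$. For $f\colon U\to H$,
define $f^{]1[}\colon U^{]1[}\to H$ by
$f^{]1[}(x,v,t):=(f(x+tv)-f(x))/t$.

\begin{la}\label{dense}
$U^{]1[}$ is dense in $U^{[1]}$, and $U^{[1]}$ has dense interior.
\end{la}
\begin{proof}
The homeomorphism $(x,v,t)\mapsto(x,x+tv,t)$ of
$E\times E\times\K^\times$ takes $U^{]1[}$ onto
$U\times U\times\K^\times$, so $U^{]1[}$ has dense interior. Its closure
contains $(x,v,0)$ for each interior point $x$ of $U$ (let $t\to0$),
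hence for each $x\in U$.
\end{proof}
Thus $f^{]1[}$ has at most one continuous extension
$f^{[1]}\colon U^{[1]}\to H$.

\subsection*{Gauges}

A \emph{gauge} on $E$ is an upper semicontinuous function
$\gamma\colon E\to[0,\infty[$ with $\gamma(tx)=|t|\gamma(x)$. Its balls
$B^\gamma_r(x):=\{y\colon\gamma(y-x)<r\}$ are open. Sums and positive
multiples of gauges are gauges, as are their pullbacks under continuous
linear maps.

\begin{la}\label{gauge}
\begin{itemize}
\item[\rm(a)] Each $0$-neighborhood in $E$ contains $B_1^\gamma(0)$ for
some gauge~$\gamma$.
\item[\rm(b)] For each gauge $\gamma$, there is a gauge $\mu$ with
$\gamma(u+v)\leq\mu(u)+\mu(v)$.
\item[\rm(c)] Each gauge on $F$ is bounded by a multiple of the norm.
\end{itemize}
\end{la}
\begin{proof}
The balanced open $0$-neighborhoods $V$ form a basis at $0$. The function
$\mu_V(x):=\inf\{|t|\colon t\in\K^\times,\ x\in tV\}$ is a gauge, since
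$\{\mu_V<r\}=\bigcup_{0<|t|<r}tV$ is open. Taking $r=1$ gives (a). For
(b), choose $V$ with $V+V\sub B_1^\gamma(0)$. If $u\in sV$ and $v\in tV$
with, say, $|s|\leq|t|$, then $u+v\in t(V+V)$ and so
$\gamma(u+v)\leq|t|$. Hence $\mu:=\mu_V$ works. For (c), use
(\ref{scale}) with $\rho$ so small that $\gamma<1$ on $B_\rho(0)$.
\end{proof}

\section{Lipschitz and strictly differentiable mappings}\label{secclass}

\begin{defn}
Let $x\in U\sub E$ and $R\colon U\times U\to H$. We write $R=o_x$
(resp., $R=O_x$) if each gauge $\gamma$ on $H$ admits a gauge $\eta$ on
$E$ such that, for every (resp., some) $\ve>0$, there is $\delta>0$ with
\[
\gamma(R(y,z))\leq\ve\,\eta(y-z)\qquad
\mbox{for all $y,z\in U\cap B^\eta_\delta(x)$.}
\]
Given $f\colon U\to H$, put $\Delta f(y,z):=f(y)-f(z)$. We call $f$
\emph{Lipschitz continuous} if $\Delta f=O_x$ for all $x\in U$. We call
$f$ \emph{strictly differentiable} if for each $x\in U$ there is a
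continuous linear map $\Lambda\colon E\to H$ with
$\Delta f-\Delta\Lambda=o_x$.
\end{defn}
These are Definitions 2.3 and 3.4 of~\cite{G2}. (The sign $<$ printed in
the latter must be read as $\leq$, as the case $y=z$ shows.) In the
case of $O_x$ we may take $\ve=1$, by rescaling $\eta$. Enlarging $\eta$
does no harm, so by Lemma~\ref{gauge}(a) the $O_x$-estimate may be
checked on any neighborhood of $x$. If $H=F$, only $\gamma=\|\cdot\|$
needs to be considered, by Lemma~\ref{gauge}(c). Taking $y=x+tv$ and
$z=x$, we see that $\Delta f-\Delta\Lambda=o_x$ implies
\begin{equation}\label{limit}
\Lambda v=\lim_{t\to0}f^{]1[}(x,v,t)\qquad
\mbox{if $x+tv\in U$ for all small $t$.}
\end{equation}

\begin{la}\label{rules}
\begin{itemize}
\item[\rm(a)] The relations $o_x$ and $O_x$ are preserved under sums and
under applying continuous linear maps. Moreover, $\Delta\Lambda=O_x$ for
each continuous linear map $\Lambda$.
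\item[\rm(b)] Let $f\colon U\to V\sub H$ satisfy $\Delta f=O_x$. Then
$f$ is continuous at $x$. If a map $S$ on $V\times V$ is $o_{f(x)}$
$($resp., $O_{f(x)})$, then $S\circ(f\times f)$ is $o_x$ $($resp.,
$O_x)$.
\end{itemize}
\end{la}
\begin{proof}
(a) For sums, use Lemma~\ref{gauge}(b) and add the two gauges $\eta$.
For linear maps, note that $\gamma\circ\Lambda$ is a gauge.

(b) Given a gauge $\zeta$ on $H$, there is $\eta$ with
$\zeta(f(y)-f(z))\leq\eta(y-z)$ on $U\cap B^\eta_\delta(x)$, for all
small $\delta$. Taking $z=x$ gives
$f(U\cap B^\eta_\delta(x))\sub B^\zeta_\delta(f(x))$, which proves
continuity. For the second claim, let $\zeta$ be the gauge on the right
hand side of the estimate for $S$, and combine the two estimates.
\end{proof}
In particular, strictly differentiable maps are Lipschitz continuous,
and Lipschitz continuous maps are continuous.

\subsection*{Higher order differentiability}

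From now on, $\cC$ stands for any one of three classes of maps on sets
with dense interior: the continuous, the Lipschitz continuous, or the
strictly differentiable maps.

\begin{defn}
Put $\cC^0:=\cC$. A map $f$ is $\cC^{k+1}$ if it is $\cC$ and $f^{]1[}$
has an extension $f^{[1]}$ which is $\cC^k$. It is $\cC^\infty$ if it is
$\cC^k$ for all $k\in\N_0$. For the three choices of $\cC$, the class
$\cC^k$ is called $C^k$, $LC^k$ and $SC^{k+1}$, respectively. We set
$SC^0:=C^0$.
\end{defn}
Thus $f$ is $\cC^k$ if and only if $f$ and its first $k$ iterated
difference quotient maps exist and belong to $\cC$. This agrees with
Definitions 1.3, 2.6 and 3.15 of~\cite{G2}, and shows that
$\cC^{k+1}\sub\cC^k$.

\begin{la}[Chain Rule]\label{chain}
Continuous affine maps are $\cC^k$. Pairs $(f,g)$ and compositions
$g\circ f$ of $\cC^k$-maps are $\cC^k$.
\end{la}
\begin{proof}
Let $k=0$. The continuous case is clear. The other two follow from
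Lemma~\ref{rules}, since $(f,g)=(f,0)+(0,g)$,
$\Delta(g\circ f)=\Delta g\circ(f\times f)$, and
\[
\Delta(g\circ f)-\Delta(M\Lambda)
=(\Delta g-\Delta M)\circ(f\times f)+M\circ(\Delta f-\Delta\Lambda)
\]
for linear maps $\Lambda$ and $M$. All three assertions pass from $k$ to
$k+1$ by the formulas $(\Lambda+c)^{[1]}(x,v,t)=\Lambda v$,
$(f,g)^{[1]}=(f^{[1]},g^{[1]})$ and
\[
(g\circ f)^{[1]}(x,v,t)=g^{[1]}\big(f(x),f^{[1]}(x,v,t),t\big).
\]
Indeed, they hold for $t\neq0$, and their right hand sides are defined
for $t=0$ as well and are $\cC^k$ by induction.
\end{proof}

\section{Fixed points depending on parameters}\label{secfix}

We use Banach's theorem in the following form.
\begin{itemize}
\item[(B)] If $h\colon\wb{B}_r(x)\to F$ has Lipschitz constant
$\theta<1$ and $\|h(x)-x\|\leq(1-\theta)r$, then $h$ maps $\wb{B}_r(x)$
into itself and hence has a fixed point there.
\end{itemize}

\begin{defn}
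Let $P\sub E$ have dense interior, $\Omega$ be relatively open in
$P\times F$, and $0\leq\theta<1$. A map $g\colon\Omega\to F$ is a
\emph{uniform $\theta$-contraction} if
\[
\|g(p,x)-g(p,y)\|\leq\theta\|x-y\|\qquad
\mbox{whenever $(p,x),(p,y)\in\Omega$.}
\]
Then each $g(p,\cdot)$ has at most one fixed point. We write $Q$ for the
set of $p\in P$ for which there is one, and denote it by $\phi(p)$.
\end{defn}
For $\Omega=P\times U$, the next result is \cite[Theorem~4.7]{G2}.

\begin{thm}[Fixed Point Theorem with Parameters]\label{fix}
If a uniform $\theta$-contraction $g$ is $\cC^k$, where
$k\in\N_0\cup\{\infty\}$, then $Q$ is open in $P$ and
$\phi\colon Q\to F$ is $\cC^k$.
\end{thm}
\begin{proof}
It suffices to treat finite $k$. We use induction, for all $E$, $P$,
$\Omega$ and $g$ at once. For $k=0$, fix $s\in Q$ and put $x:=\phi(s)$.

\emph{Continuous maps.} For every small $r>0$, there is a neighborhood
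$N$ of $s$ in $P$ such that $N\times\wb{B}_r(x)\sub\Omega$ and
$\|g(p,x)-x\|\leq(1-\theta)r$ for $p\in N$. By (B), we have $N\sub Q$
and $\phi(N)\sub\wb{B}_r(x)$. So $Q$ is open and $\phi$ is continuous.

\emph{Lipschitz continuous maps.} If $p,q\in Q$ are close to $s$, then
$(p,\phi(q))$ and $(q,\phi(q))$ are close to $(s,x)$, and in particular
lie in $\Omega$. For a suitable gauge $\eta$ on $E\times F$, we
therefore have
\begin{align*}
\|\phi(p)-\phi(q)\|
&\leq\|g(p,\phi(p))-g(p,\phi(q))\|+\|g(p,\phi(q))-g(q,\phi(q))\|\\
&\leq\theta\|\phi(p)-\phi(q)\|+\eta(p-q,0).
\end{align*}
Hence $\Delta\phi=O_s$.

\emph{Strictly differentiable maps.} Let
$\Delta g-\Delta\Lambda=o_{(s,x)}$, where
$\Lambda(u,v)=\Lambda_1u+\Lambda_2v$. By (\ref{limit}), we have
$\|\Lambda_2\|\leq\theta$, so the Neumann series inverts
$\id-\Lambda_2$. The map $\Gamma(p):=(p,\phi(p))$ is Lipschitz
continuous by the previous case, and $g\circ\Gamma=\phi$.
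Lemma~\ref{rules}(b) gives
\[
(\id-\Lambda_2)\circ\Delta\phi-\Delta\Lambda_1
=(\Delta g-\Delta\Lambda)\circ(\Gamma\times\Gamma)=o_s\,.
\]
Applying $(\id-\Lambda_2)^{-1}$ shows that $\phi$ is strictly
differentiable.

\emph{Induction step.} Let $g$ be $\cC^{k+1}$. By induction, $\phi$ is
$\cC^k$. We take $Q^{[1]}$ as a new set of parameters and define
\begin{align*}
\wt\Omega&:=\{((p,q,t),w)\in Q^{[1]}\times F\colon
(p+tq,\phi(p)+tw)\in\Omega\},\\
\wt g((p,q,t),w)&:=g^{[1]}\big((p,\phi(p)),(q,w),t\big).
\end{align*}
Then $\wt\Omega$ is open in $Q^{[1]}\times F$, and
$\wt g\colon\wt\Omega\to F$ is $\cC^k$ by the Chain Rule. For $t\neq0$,
\[
\wt g((p,q,t),w)=\frac{g(p+tq,\phi(p)+tw)-\phi(p)}{t}\,.
\]
As a function of $w$, this has Lipschitz constant $\theta$ and fixed
point $\phi^{]1[}(p,q,t)$. The Lipschitz estimate persists at $t=0$,
because $\wt g$ is continuous, $\wt\Omega$ is open, and $Q^{]1[}$ is
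dense in $Q^{[1]}$. So $\wt g$ is a uniform $\theta$-contraction. For
$t=0$, the map $\wt g((p,q,0),\cdot)$ is defined on all of $F$, and
hence has a fixed point too. By induction, the fixed points of $\wt g$
form a $\cC^k$-map $Q^{[1]}\to F$. It extends $\phi^{]1[}$, so $\phi$ is
$\cC^{k+1}$.
\end{proof}

\section{Inverse and implicit functions}\label{secinv}

Let $P_0\sub E$ have dense interior, $U\sub F$ be open, and
$k\in\N\cup\{\infty\}$. Let $f\colon P_0\times U\to F$ satisfy one of
the following hypotheses:
\begin{itemize}
\item[(i)] $f$ is $SC^k$;
\item[(ii)] $f$ is $LC^k$;
\item[(iii)] $f$ is $C^k$ and $k\geq2$;
\item[(iv)] $f$ is $C^k$, $\dim F<\infty$, and $\K$ is complete (for
example, locally compact).
\end{itemize}
``The class of $f$'' means the class named in that hypothesis. We write
$f_p:=f(p,\cdot)$, fix $(p_0,x_0)\in P_0\times U$, and assume that the
derivative $A:=f_{p_0}'(x_0)$, given by
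$Aw=\lim_{t\to0}f_{p_0}^{]1[}(x_0,w,t)$, belongs to $\GL(F)$. The
additional hypotheses in (iii) and (iv) are needed only for the
following estimate.

\begin{la}\label{approx}
For each $\ve>0$, there are an open neighborhood $P$ of $p_0$ in $P_0$
and a ball $B=B_r(x_0)\sub U$ such that
\[
\|f_p(y)-f_p(x)-A(y-x)\|\leq\ve\|y-x\|\qquad
\mbox{for all $p\in P$ and $x,y\in B$.}
\]
\end{la}
\begin{proof}
Put $R:=f_p^{]1[}(x,w,t)-Aw$. We claim that, for some $\rho>0$,
\begin{equation}\label{unif}
R\to0\quad\mbox{as $(p,x,t)\to(p_0,x_0,0)$, uniformly for
$\|w\|<\rho$.}
\end{equation}
This suffices. Indeed, write $y-x=tw$ as in (\ref{scale}). Then $t\to0$
as $x,y\to x_0$, and the left hand side of the asserted inequality is
$|t|\,\|R\|\leq\|y-x\|\,\|R\|/(|a|\rho)$.

(i) Let $\Delta f-\Delta\Lambda=o_{(p_0,x_0)}$, with associated gauge
$\eta$. By (\ref{limit}), we have $\Lambda(0,w)=Aw$. For each $\ve'>0$,
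it follows that $\|R\|\leq\ve'\eta(0,w)$ once $(p,x)$ and $(p,x+tw)$ are
close enough to $(p_0,x_0)$. Choose $\rho$ so that $\eta(0,w)<1$ for
$\|w\|<\rho$.

In the other cases, $h:=f^{[1]}$ exists and $R=h(z+u)-h(z)$, where
\[
z:=((p_0,x_0),(0,w),0),\qquad u:=((p-p_0,x-x_0),(0,0),t).
\]
Here $u$ tends to $0$ and does not involve $w$. For small $\rho$, the
point $z$ stays in any prescribed neighborhood of
$z_0:=((p_0,x_0),(0,0),0)$.

(ii) Lipschitz continuity of $h$ at $z_0$ gives $\|R\|\leq\eta(u)\to0$
for some gauge $\eta$.

(iii) The continuous map $h^{[1]}$ is bounded, by $M$ say, on a
neighborhood of $(z_0,0,0)$. Choose $\rho$ accordingly. For each fixed
small $s\in\K^\times$, we have $u/s\to0$, and so eventually
$\|R\|=|s|\,\|h^{[1]}(z,u/s,s)\|\leq M|s|$ for all $\|w\|<\rho$.

(iv) Write $w=\sum_jw_je_j$ in a basis of $F$. Since $\K$ is complete,
the coordinates $w_j$ are continuous
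\cite[Chapter~I, \S2, no.\,3, Theorem~2]{Bou}, hence bounded for
$\|w\|<1$. With $x_j:=x+t\sum_{i<j}w_ie_i$, telescoping gives
\[
R=\sum_jw_j\Big(h\big((p,x_j),(0,e_j),tw_j\big)-Ae_j\Big).
\]
Now (\ref{unif}) holds with $\rho=1$, because $h$ is continuous at
$((p_0,x_0),(0,e_j),0)$ and takes the value $Ae_j$ there.
\end{proof}

\begin{thm}[Inverse Function Theorem with Parameters]\label{main}
Under the above assumptions, put $y_0:=f(p_0,x_0)$. There are an open
neighborhood $P$ of $p_0$ in $P_0$ and a ball $B=B_r(x_0)\sub U$ with
the following properties.
\begin{itemize}
\item[\rm(a)] For each $p\in P$, the set $f_p(B)$ is open in $F$, and
$f_p|_B\colon B\to f_p(B)$ is a diffeomorphism of the class of $f$.
\item[\rm(b)] The set $W:=\bigcup_{p\in P}\{p\}\times f_p(B)$ is open in
$P_0\times F$. The map $\psi\colon W\to B$,
$\psi(p,y):=(f_p|_B)^{-1}(y)$ is of the class of $f$. The map
$\xi\colon P\times B\to W$, $\xi(p,x):=(p,f(p,x))$ is a diffeomorphism
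of this class, with $\xi^{-1}(p,y)=(p,\psi(p,y))$.
\item[\rm(c)] $W$ contains $P\times B_\delta(y_0)$ for some $\delta>0$.
\end{itemize}
In particular, for each $p\in P$ the equation $f(p,x)=y_0$ has exactly
one solution $x=\lambda(p)$ in $B$, and $\lambda\colon P\to B$ is of the
class of $f$.
\end{thm}
\begin{proof}
Pick $\theta\in\,]0,1[$, and apply Lemma~\ref{approx} with
$\ve\|A^{-1}\|\leq\theta$. Then
\[
g\colon(P\times F)\times B\to F,\qquad
g((p,y),x):=x-A^{-1}(f(p,x)-y)
\]
is a uniform $\theta$-contraction of the class of $f$. The fixed points
of $g((p,y),\cdot)$ are the solutions $x\in B$ of $f_p(x)=y$. Hence
$f_p|_B$ is injective, $W$ is the set of parameters admitting a fixed
point, and $\psi$ is the fixed point map. By Theorem~\ref{fix}, the set
$W$ is open and $\psi$ is of the class of $f$. Since $f_p(B)$ is a slice
of $W$, the rest of (a) and (b) follows from the Chain Rule. The open
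set $W$ contains $(p_0,y_0)$, so (c) holds after shrinking $P$, which
preserves (a) and (b). Finally, $\lambda=\psi(\cdot,y_0)$.
\end{proof}

\begin{rem}
For $y_0=0$, the last assertion is the Generalized Implicit Function
Theorem \cite[Theorem~5.2]{G2}. For $E=\{0\}$, part (a) is the Inverse
Function Theorem \cite[Theorem~5.1]{G2}.
\end{rem}

\begin{rem}
The quantitative supplement \cite[Remark~5.14]{G2} comes with the proof.
Given $0<\alpha<1<\beta$, take $\theta\leq\min\{1-\alpha,\beta-1\}$.
Then
\[
f_p(x)+AB_{\alpha s}(0)\;\sub\;f_p(B_s(x))\;\sub\;
f_p(x)+AB_{\beta s}(0)
\]
for $p\in P$, $x\in B$ and $0<s\leq r-\|x-x_0\|$. The second inclusion
holds because $A^{-1}f_p$ has Lipschitz constant $1+\theta$ on $B$. For
$y$ in the left hand set, we have $\|g((p,y),x)-x\|\leq(1-\theta)s'$
with some $s'<s$, so (B) gives the first inclusion.
\end{rem}

\begin{rem}
Suppose that $\K$ and $F$ are ultrametric. Then $A^{-1}f_p$ is isometric
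on $B$, as it differs from the identity by a contraction. For $x\in B$,
$0<s\leq r$ and $y\in f_p(x)+AB_s(0)$, the contraction $g((p,y),\cdot)$
preserves the closed set $B_s(x)\sub B$. Hence
$f_p(B_s(x))=f_p(x)+AB_s(0)$. Taking $x=\lambda(p)$ and $s=r$ gives
$f_p(B)=y_0+AB_r(0)$ for all $p\in P$. Together with
Theorem~\ref{main}, this is \cite[Theorem~5.17]{G2}.
\end{rem}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{ABD} S. Arora, H. Browne and D. Daners, \emph{An alternative
approach to Fr\'echet derivatives}, arXiv:1910.11531.
\bibitem{BGN} W. Bertram, H. Gl\"ockner and K.-H. Neeb,
\emph{Differential calculus over general base fields and rings}, Expo.\
Math.\ {\bf 22} (2004), 213--282.
\bibitem{Bou} N. Bourbaki, \emph{Topological Vector Spaces, Chapters
1--5}, Springer, 1987.
\bibitem{G1} H. Gl\"ockner, \emph{Implicit functions from topological
vector spaces to Banach spaces}, Israel J. Math.\ {\bf 155} (2006),
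205--252; arXiv:math/0303320.
\bibitem{G2} H. Gl\"ockner, \emph{Finite order differentiability
properties, fixed points and implicit functions over valued fields},
arXiv:math/0511218.
\bibitem{G3} H. Gl\"ockner, \emph{Aspects of $p$-adic non-linear
functional analysis}, arXiv:math/0602081.
\bibitem{G4} H. Gl\"ockner, \emph{Implicit functions from topological
vector spaces to Fr\'echet spaces in the presence of metric estimates},
arXiv:math/0612673.
\bibitem{GN} H. Gl\"ockner and K.-H. Neeb, \emph{Infinite-Dimensional
Lie Groups}, arXiv:2602.12362.
\bibitem{Har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley,
1964.
\bibitem{Hil} S. Hiltunen, \emph{Implicit functions from locally convex
spaces to Banach spaces}, Studia Math.\ {\bf 134} (1999), 235--250.
\bibitem{HP} M. W. Hirsch and C. C. Pugh, \emph{Stable manifolds and
hyperbolic sets}, Proc.\ Sympos.\ Pure Math.\ {\bf 14} (1970), 133--163.
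\bibitem{Tei} J. Teichmann, \emph{A Frobenius theorem on convenient
manifolds}, Monatsh.\ Math.\ {\bf 134} (2001), 159--167.
\end{thebibliography}}
\end{document}
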